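# Torsion over Lubin–Tate–Kummer towers: an exact criterion and uniform bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozeki gave a sufficient condition for abelian varieties with potentially good reduction to have finite torsion over the Kummer tower of a Lubin–Tate group. We replace it by a necessary and sufficient condition, valid for every $p$-adic field and every uniformizer. This determines which Lubin–Tate extensions are Kummer-faithful, settling a question left open by Ozeki in 2025. We also give an exact criterion for abelian extensions, and prove uniform torsion bounds with no hypothesis of complex multiplication or small ramification. The main tool is a characterization of the $p$-divisible groups that are direct factors of those of abelian schemes.

## 1. Introduction

Fix a prime $p$, possibly $2$. A *$p$-adic field* is a finite extension $K\subset\overline{\mathbb Q}_p$ of $\mathbb Q_p$. We write $\mathcal O_K$, $\mathfrak m_K$, $G_K$ as usual, $q_K$ for the order of the residue field, and $f_{K'/K}$ for residue degrees. The valuation $v$ satisfies $v(p)=1$. A *Weil $q$-integer* is an algebraic integer in $\overline{\mathbb Q}_p$ all of whose complex conjugates have absolute value $\sqrt q$.

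An algebraic extension $L/\mathbb Q_p$ has the **Imai property** if $A(L')_{\rm tor}$ is finite for every finite $L'/L$ and every abelian variety $A/L'$ with potentially good reduction. It is **Kummer-faithful** [Mo] if $\bigcap_{n\ge1} nG(L')=0$ for every finite $L'/L$ and every semi-abelian variety $G/L'$.

Fix a $p$-adic field $k$ and a uniformizer $\pi$, and put $q=q_k$. Let $\mathcal F$, $k_\pi$ and $\chi_\pi\colon G_k\to\mathcal O_k^\times$ be the associated Lubin–Tate group, extension and character. Let $\Gamma_k$ be the set of $\mathbb Q_p$-embeddings $k\to\overline{\mathbb Q}_p$, and let $\mathrm{Nr}=\mathrm{Nr}_{k/\mathbb Q_p}$. For $S\subset\Gamma_k$ and $x\in k^\times$, put
$$x_S=\prod_{\sigma\in S}\sigma(x).$$

Let $K/k$ be finite. Call a Galois extension $L/K$ **$\pi$-Kummer** if $L\supset Kk_\pi$ and $\mathrm{Gal}(L/Kk_\pi)$ embeds continuously and $G_K$-equivariantly in $\mathcal O_k(\chi_\pi)^r$ for some $r$. The main examples are:

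- $Kk_\pi$;
- Ozeki's field $\widetilde K$, generated over $K$ by all $\pi$-power division points of all elements of $\mathcal F(\mathfrak m_K)$;
- $K(K^{1/p^\infty})$, for $(k,\pi)=(\mathbb Q_p,p)$.

In the last two cases the embedding is given by the Kummer cocycles of finitely many generators of $\mathcal F(\mathfrak m_K)$, respectively of the $p$-adic completion of $K^\times$ (cf. [O2, §5.2]).

Let $d_G$ be the degree of the Galois closure $k_G$ of $k/\mathbb Q_p$. We consider three conditions.

- **(W)** $\mathrm{Nr}(\pi)^c$ is a Weil $q^{d_G}$-integer for some integer $1\le c\le d_G$.
- **(W₁)** $\pi_S$ is a Weil $q$-integer for some $S\subset\Gamma_k$.
- **(μ)** $q^{-1}\mathrm{Nr}(\pi)$ is a root of unity.

### Previous results

Imai [Im] proved the Imai property for $K(\mu_{p^\infty})$, and Kubo–Taguchi [KT] proved it for $K(K^{1/p^\infty})$. Extending [O1], Ozeki [O2, Theorems 1.1 and 1.2] proved it for $\widetilde K$ when (W) fails. When (μ) also fails, he proved finiteness of torsion for all commutative algebraic groups.

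The sharpest criterion I know is in [O5, Theorem 1.1]: if $k/\mathbb Q_p$ is *Galois* and $k_\pi$ is not Kummer-faithful, then (μ) or (W₁) holds. Ozeki proves partial converses there, covering in particular (μ) and the case $S=\Gamma_k$ of (W₁). He expresses the hope that the full converse is true.

Explicit torsion bounds over these towers are known under extra hypotheses, notably for CM abelian varieties [O3, O4]. For odd $p$ and small ramification, Ozeki–Yoshida [OY] obtain structure theorems. For example, they determine $A(K(\mu_{p^\infty}))_{\rm tor}$ when $K/\mathbb Q_p$ is unramified and $A$ has good reduction.

### New results

**Theorem 1.** *Let $(k,\pi)$ be arbitrary and let $L/K$ be $\pi$-Kummer, for example $L=\widetilde K$ or $L=Kk_\pi$.*

1. *$L$ has the Imai property if and only if* (W₁) *fails. If* (W₁) *holds, there is an abelian variety $A$ with good reduction over $k$ itself such that $A(k_\pi)[p^\infty]$ is infinite.*
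2. *The following are equivalent:*
   - (i) *neither* (W₁) *nor* (μ) *holds;*
   - (ii) *$G(L')_{\rm tor}$ is finite for every finite $L'/L$ and every commutative algebraic group $G/L'$;*
   - (iii) *$L$ is Kummer-faithful.*

The next theorem replaces the sufficient conditions of [O2, §4] for the Imai property, which concern fields cut out by crystalline characters. Let $\mathrm{Art}\colon k^\times\to G_k^{\rm ab}$ be the Artin map with arithmetic normalization, and let $v_k(\pi)=1$. The hypothesis on the residue field is necessary for the Imai property (Corollary 3.1).

**Theorem 2.** *Let $L/k$ be abelian with finite residue field, and let $N=\ker(k^\times\to\mathrm{Gal}(L/k))$. Then $L$ fails to have the Imai property if and only if there are $S\subset\Gamma_k$ and a Weil $q$-integer $\alpha$ such that $\alpha^{v_k(x)}/x_S$ is a root of unity for every $x\in N$.*

Both theorems rest on the following realization result.

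**Theorem 3.** *Let $K$ be a $p$-adic field and $\mathcal G$ a $p$-divisible group over $\mathcal O_K$. Then $\mathcal G$ is a direct factor of $\mathcal A[p^\infty]$ for some abelian scheme $\mathcal A/\mathcal O_K$ if and only if the $q_K$-Frobenius on the rational Dieudonné module of its special fibre is semisimple and its eigenvalues are Weil $q_K$-integers.*

Volkov [Vo] characterized Tate modules of abelian varieties over $\mathbb Q_p$, for odd $p$, among representations that become crystalline over a tame extension. By asking only for a direct factor we need no polarization hypothesis, and can treat every $K$.

An algebraic extension $L/K$, not necessarily Galois, is *arithmetically profinite* (APF) if $G_K^uG_L$ is open in $G_K$ for every upper ramification group $G_K^u$. Such an $L$ has finite residue field. By Sen's theorem [Sen], every $p$-adic Lie extension with finite residue field is APF. For $A/K$ with good reduction, let $P_A\in\mathbb Z[t]$ be the characteristic polynomial of Frobenius of the reduction.

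**Theorem 4.** *Let $L$ be an algebraic extension of a $p$-adic field $K$.*

1. *If $L$ has the Imai property, then $\#A(L)_{\rm tor}\le C(L/K,g)$ for all $g$-dimensional abelian varieties $A/K$ with potentially good reduction.*
2. *If $L/K$ is APF, there are a monic $Q\in\mathbb Z_p[t]$ and a constant $c$, depending only on $L/K$, such that*
$$\#A(L)_{\rm tor}\le c^{\dim A}\,q_K^{\,v(\mathrm{Res}(P_A,Q))}$$
*for all $A/K$ with good reduction for which the resultant is nonzero.*
3. *Suppose that $L/K$ is $\pi$-Kummer, $\pi$ is algebraic over $\mathbb Q$, and* (W₁) *fails. Then there is $C=C(L/K)$ with $\#A(L)_{\rm tor}\le C^{\dim A}$ for all $A/K$ with good reduction.*

In particular, for every $p$-adic field $K$ and every $A/K$ with good reduction,
$$\#A\big(K(K^{1/p^\infty})\big)_{\rm tor}\le C_K^{\dim A}.$$
Exponential growth is optimal, as powers of an elliptic curve with a nonzero rational torsion point show. Unlike those of [O3, O4, OY], our constants are not explicit.

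### Comparison with (W)

Condition (W₁) implies (W). Indeed, if $\pi_S$ is a Weil $q$-integer, then $S\ne\emptyset$, and the product of the $\iota(\pi_S)$ over $\iota\in\mathrm{Gal}(k_G/\mathbb Q_p)$ is $\mathrm{Nr}(\pi)^{|S|[k_G:k]}$. So Theorem 1 contains Theorems 1.1 and 1.2 of [O2]. Two examples show that it is strictly stronger.

*Example 1.* Let $k=\mathbb Q_p(\pi)$ with $\pi^d=p$. Then $\pi_S$ is a root of unity times $\pi^{|S|}$. Hence $\widetilde K$ has the Imai property exactly when $d$ is odd. For $d=3$ and $p\equiv2\pmod3$, condition (W) holds and $k/\mathbb Q_p$ is not Galois, so neither criterion quoted above applies.

*Example 2.* The field $\mathbb Q_p(\sqrt{-p})$ has uncountably many uniformizers of norm $p$, all satisfying (W). The Imai property fails for $\pi=\sqrt{-p}$ and holds for the transcendental ones. So no condition on $k$ and $\mathrm{Nr}(\pi)$ alone can be exact.

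## 2. Standard results used

A bar denotes a special fibre. Representations are continuous and finite-dimensional over $\mathbb Q_p$.

**(A) Reduction.** Let $A/K$ have good reduction and dimension $g$, and let $L/K$ be algebraic with residue field $\mathbb F_L$. Reduction identifies the prime-to-$p$ torsion of $A(L)$ with that of $\bar A(\mathbb F_L)$. If $\mathbb F_L$ is finite, its order is at most $(1+\sqrt{\#\mathbb F_L})^{2g}$. The group $A(L)[p^\infty]$ is finite if and only if $V_p(A)^{G_L}=0$.

**(B) Barsotti–Tate representations.** Call a representation $V$ of $G_K$ *BT* if it is crystalline with Hodge–Tate weights in $\{0,1\}$, where the cyclotomic character $\chi_{\rm cyc}$ has weight $1$. Equivalently, $V\cong V_p(\mathcal G)$ for a $p$-divisible group $\mathcal G/\mathcal O_K$ (Fontaine, Breuil, Kisin; see [Ki, Corollary 2.2.6]). In that case $D_{\rm cris}(V^\vee)\cong D(\bar{\mathcal G})[1/p]$, where $D$ is the contravariant Dieudonné module.

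Write $q_K=p^f$. The *Frobenius of $V$* is the linear operator $\varphi^f$ on this space. It is induced by the Frobenius endomorphism of $\bar{\mathcal G}$, and its characteristic polynomial lies in $\mathbb Z_p[t]$. Restriction to $G_{K'}$ raises it to the power $f_{K'/K}$.

Call $V$ *of Weil type* if it is BT and its Frobenius is semisimple with Weil $q_K$-integers as eigenvalues. This property passes to subquotients, direct sums and restrictions to open subgroups. Note that $\alpha$ is a Weil $q$-integer if and only if $\alpha^n$ is a Weil $q^n$-integer.

**(C) Weil and Honda–Tate** [T2]. The Frobenius of an abelian variety over $\mathbb F_q$ is semisimple, and its eigenvalues are Weil $q$-integers. These are also its eigenvalues on the Dieudonné module. Every Weil $q$-integer occurs for some simple abelian variety over $\mathbb F_q$. In particular, $V_p(A)$ is of Weil type when $A/K$ has good reduction.

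**(D) Deformations.** A $p$-divisible group over $\mathbb F_q$ lifts to $W(\mathbb F_q)$ [Il, 4.4 and 4.8]. By the Serre–Tate theorem [Ka, Theorem 1.2.1], lifting abelian varieties and their homomorphisms to $\mathcal O_K/\mathfrak m_K^n$ is equivalent to lifting their $p$-divisible groups and the induced homomorphisms. A formal abelian scheme over $\mathcal O_K$ is algebraizable if it carries a line bundle that is ample on the special fibre [EGA III, 5.4.1 and 5.4.5].

**(E) Weights of characters** ([T1]; [Se, Chapter III, Appendix]). The space $H^1(G_K,\mathbb C_p)$ is a $K$-line spanned by $\log\chi_{\rm cyc}$. For a continuous character $\theta\colon G_K\to K^\times$, define $w(\theta)\in K$ by $[\log\theta]=w(\theta)[\log\chi_{\rm cyc}]$. If $\mathbb C_p(\theta)\cong\mathbb C_p(n)$, then $w(\theta)=n$. Unramified characters have weight $0$. If $K\supset k_G$, then $\mathbb C_p(\sigma\circ\chi_\pi)$ is $\mathbb C_p(1)$ when $\sigma\in\Gamma_k$ is the inclusion, and is $\mathbb C_p$ otherwise.

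**(F) Finite flat group schemes.** Call a finite $G_K$-module of $p$-power order *flat* if it is the generic fibre of a finite flat commutative group scheme over $\mathcal O_K$.

1. Flatness passes to submodules, quotients and finite products. If $T$ is a $\mathbb Z_p$-lattice with $G_K$-action and every $T/p^nT$ is flat, then $T$ is the Tate module of a $p$-divisible group over $\mathcal O_K$ [Ray, §2.1 and Proposition 2.3.1].
2. There is $u=u(K)$ such that $G_K^u$ acts trivially on every flat module killed by $p$ [Fo, Théorème A].
3. There is $s=s(K)$ with the following property. If $\theta$ is a homomorphism between the generic fibres of two finite flat commutative $\mathcal O_K$-group schemes of $p$-power order, then $p^s\theta$ extends uniquely over $\mathcal O_K$ (Bondarko, Liu; see [VZ, Theorem 1 and Corollary 2]).

## 3. Proof of Theorem 3

Necessity follows from (C). For sufficiency, the difficulty is that a Serre–Tate lift need not be algebraizable. We overcome it with a quadratic form that is positive definite over $\mathbb R$ and hyperbolic over $\mathbb Z_p$. The device is modelled on Zarhin's trick and on the deformation theory of unitary Shimura varieties at a split prime, as in [HT].

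Let $\mathbb F$ be the residue field of $K$, of order $p^f$. Put $K_0=W(\mathbb F)[1/p]$ and $X=\bar{\mathcal G}$. We may assume $X\neq0$.

**Step 1. There are an abelian variety $B$ and a $p$-divisible group $Y$ over $\mathbb F$ with $B[p^\infty]\cong X\times Y$.**

By hypothesis, $m(\varphi^f)=0$ on $D(X)$ for a squarefree monic $m\in\mathbb Z[t]$ whose roots are Weil $q_K$-integers. By (C), there is an abelian variety $B_0/\mathbb F$ whose Frobenius has minimal polynomial $m$.

Factor $m=\prod m_i$ into irreducibles over $\mathbb Q_p$. With $K_0[\varphi]$ the skew polynomial ring, we have
$$\Lambda:=K_0[\varphi]/(m(\varphi^f))=\prod_i\Lambda_i,\qquad\Lambda_i=K_0[\varphi]/(m_i(\varphi^f)).$$
Put $F_i=\mathbb Q_p[t]/(m_i)$. Then $\Lambda_i$ is the cyclic algebra over $F_i$ attached to the cyclic Galois algebra $K_0\otimes_{\mathbb Q_p} F_i$ and the element $t\in F_i^\times$. It is therefore simple.

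Each $\Lambda_i$-component of $D(B_0[p^\infty])[1/p]$ is nonzero, because the roots of $m_i$ are Frobenius eigenvalues of $B_0$. Hence, for large $n$,
$$D(B_0^n[p^\infty])[1/p]\cong D(X)[1/p]\oplus D'$$
as $\Lambda$-modules. The lattice $D'\cap D(B_0^n[p^\infty])$ is stable under $\varphi$ and $p\varphi^{-1}$, so it is $D(Y)$ for a $p$-divisible group $Y$. We obtain an isogeny $B_0^n[p^\infty]\to X\times Y$. Let $B$ be the quotient of $B_0^n$ by its kernel.

By (D), lift $Y$ to $\mathcal Y/\mathcal O_K$. Then $\mathcal Z=\mathcal G\times\mathcal Y$ lifts $Z=B[p^\infty]$. We will realize $\mathcal Z\times\mathcal Z^\vee$ as the $p$-divisible group of an abelian scheme.

**Step 2. A polarization that lifts.**

Choose an ample line bundle $\mathcal L$ on $B$, with polarization $\lambda\colon B\to B^\vee$. The induced map $\lambda\colon Z\to Z^\vee$ satisfies $\lambda^\vee=-\lambda$, since the Weil pairing is alternating. The line bundle
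$$\mathrm{sum}^*\mathcal L\otimes\mathrm{pr}_1^*\mathcal L\otimes\mathrm{pr}_2^*\mathcal L^{2p-1}$$
on $B^2$ is ample, and its polarization is
$$\nu=\begin{pmatrix}2\lambda&\lambda\\ \lambda&2p\lambda\end{pmatrix}.$$

By Hensel's lemma there are $a,b\in\mathbb Z_p$ with $a+b=1$, $ab=p$ and $b-a\in\mathbb Z_p^\times$. Thus
$$U=\begin{pmatrix}1&a\\1&b\end{pmatrix}\in\mathrm{GL}_2(\mathbb Z_p),\qquad U^{t}\begin{pmatrix}0&1\\1&0\end{pmatrix}U=\begin{pmatrix}2&1\\1&2p\end{pmatrix}.$$
Define an isogeny and an isomorphism by
$$\rho=\mathrm{diag}(1,\lambda)\circ U\colon Z^2\to Z\times Z^\vee,$$
$$J\colon Z\times Z^\vee\to Z^\vee\times Z=(Z\times Z^\vee)^\vee,\qquad J(z,\xi)=(\xi,-z).$$
The composite $\mathrm{diag}(1,\lambda^\vee)\circ J\circ\mathrm{diag}(1,\lambda)$ sends $(x,y)$ to $(\lambda y,\lambda x)$. The matrix identity therefore gives $\rho^\vee J\rho=\nu$ on $Z^2$.

Let $h\colon B^2\to A_0=B^2/\ker\rho$ be the quotient map. Identify $A_0[p^\infty]$ with $Z\times Z^\vee$ so that $h$ induces $\rho$. Choose an isogeny $h'\colon A_0\to B^2$ with $hh'=p^r$. Then $\nu_0=h'^\vee\nu h'$ is a polarization of $A_0$. On $p$-divisible groups it equals
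$$(\rho h')^\vee J(\rho h')=p^{2r}J.$$

**Step 3. Algebraization.**

The formula for $J$ also defines a map $\mathcal Z\times\mathcal Z^\vee\to\mathcal Z^\vee\times\mathcal Z$. By Serre–Tate, $\mathcal Z\times\mathcal Z^\vee$ determines compatible lifts $A_n$ of $A_0$ over $\mathcal O_K/\mathfrak m_K^{n+1}$, and $p^{2r}J$ determines compatible lifts $\nu_n\colon A_n\to A_n^\vee$ of $\nu_0$.

Pull back the rigidified Poincaré bundles along $(1,\nu_n)$. This gives compatible line bundles on the $A_n$, and the one on $A_0$ is ample. By (D), the $A_n$ come from an abelian scheme $\mathcal A/\mathcal O_K$. Finite group schemes over $\mathcal O_K$ and their morphisms are determined by their compatible reductions, so
$$\mathcal A[p^\infty]\cong\mathcal Z\times\mathcal Z^\vee=\mathcal G\times\mathcal Y\times\mathcal Z^\vee.\qquad\blacksquare$$

By (B), it follows that **a representation of $G_K$ is of Weil type if and only if it is a direct summand of $V_p(A)$ for some $A/K$ with good reduction.**

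**Corollary 3.1.** *An algebraic extension $L/\mathbb Q_p$ has the Imai property if and only if its residue field is finite and $V^{G_{LK'}}=0$ for every $p$-adic field $K'$ and every representation $V$ of $G_{K'}$ of Weil type. It suffices to consider fields $K'$ containing a given $p$-adic field.*

*Proof.* Assume the Imai property. Take an elliptic curve over $\mathbb Q_p$ with good supersingular reduction. By (A), all $\mathbb F_L$-points of its reduction lift to torsion points over $L$, so $\mathbb F_L$ is finite. The vanishing follows from Theorem 3 and (A).

Conversely, let $L'/L$ be finite and let $A/L'$ have potentially good reduction. For a sufficiently large $K'$, we have $L'\subset LK'$, and $A_{LK'}$ descends to an abelian variety with good reduction over $K'$. Now apply (A) and (C). $\blacksquare$

## 4. The exact criteria

### Characters

Below, $E$ denotes a sufficiently large finite Galois extension of $\mathbb Q_p$ containing $k$. For a continuous $E^\times$-valued character $\psi$, we view $E(\psi)$ as a $\mathbb Q_p$-representation.

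Recall that $\chi_\pi(\mathrm{Art}\,\pi)=1$ and $\chi_\pi(\mathrm{Art}\,y)=y^{-1}$ for $y\in\mathcal O_k^\times$. For $\beta\in\mathcal O_E^\times$, let $\mathrm{unr}(\beta)$ be the unramified character of $G_k$ sending arithmetic Frobenius to $\beta$. Put
$$\psi_{S,\beta}=\mathrm{unr}(\beta)\prod_{\sigma\in S}\sigma\circ\chi_\pi .$$
Then
$$\psi_{S,\beta}(\mathrm{Art}\,x)=(\beta\pi_S)^{v_k(x)}/x_S\qquad(x\in k^\times).\tag{1}$$

The next lemma is a form of the classical theory of locally algebraic characters [Se]; compare [O1, Lemma 2.5]. We include the proof because $k/\mathbb Q_p$ need not be Galois.

**Lemma 4.1.**

(a) *$E(\psi_{S,\beta})$ is BT. Its Frobenius is semisimple, and its eigenvalues are the $\mathbb Q_p$-conjugates of $\beta\pi_S$. So it is of Weil type if and only if $\beta\pi_S$ is a Weil $q$-integer.*

(b) *Let $\psi\colon G_k\to E^\times$ be continuous, and suppose that $E(\psi)$ is BT on an open subgroup. Put $\beta=\psi(\mathrm{Art}\,\pi)$. Then $\psi/\psi_{S,\beta}$ has finite order for some $S$.*

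*Proof.* For any $\psi$, after restriction to $G_E$ we have
$$\mathbb C_p\otimes_{\mathbb Q_p}E(\psi)=\bigoplus_{\iota\in\mathrm{Gal}(E/\mathbb Q_p)}\mathbb C_p(\iota\circ\psi).\tag{2}$$

(a) The representation $k(\chi_\pi)=V_p(\mathcal F)$ is crystalline. Its Frobenius is multiplication by the coefficient $\pi$, because $[\pi](X)\equiv X^q \pmod\pi$. Likewise, $E(\mathrm{unr}(\beta))$ comes from an étale $p$-divisible group with Frobenius $\beta$.

The functor $D_{\rm cris}$ commutes with extension of coefficients and with tensor products over $E$. So $E(\psi_{S,\beta})$ is crystalline, with Frobenius multiplication by $\beta\pi_S\in E$. By (E), the weight of the $\iota$-summand in (2) is the number of $\sigma\in S$ for which $\iota\sigma$ is the inclusion. This number is $0$ or $1$.

(b) By class field theory, $\psi=\mathrm{unr}(\beta)\cdot(\eta\circ\chi_\pi)$ for a continuous $\eta\colon\mathcal O_k^\times\to E^\times$. The embeddings $\sigma$ form an $E$-basis of $\mathrm{Hom}_{\mathbb Q_p}(k,E)$. So there are $a_\sigma\in E$ with
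$$\log\eta(y)=\sum_{\sigma\in\Gamma_k} a_\sigma\,\sigma(\log y)$$
for $y$ near $1$.

Work over a large finite extension of $E$. Given $\sigma$, choose $\iota$ such that $\iota\sigma$ is the inclusion. By (E),
$$w(\iota\circ\psi)=\sum_{\tau\in\Gamma_k}\iota(a_\tau)\,w(\iota\tau\circ\chi_\pi)=\iota(a_\sigma).$$
By (2), the left side is $0$ or $1$. Hence every $a_\sigma$ lies in $\{0,1\}$. With $S=\{\sigma:a_\sigma=1\}$, we get $\eta(y)=y_S$ near $1$, which proves (b). $\blacksquare$

We will also use the following remark. If $M/k$ is abelian and $K'/k$ is finite, then $\mathrm{Gal}(MK'/K')$ is an open subgroup of $\mathrm{Gal}(M/k)$. Since $\overline{\mathbb Q}_p^\times$ is divisible, a continuous $E^\times$-valued character of this subgroup extends to $\mathrm{Gal}(M/k)$ after enlarging $E$.

### Kummer extensions

If $L/K$ is $\pi$-Kummer, then so is $LK'/K'$ for every finite $K'/K$. The commutator argument in the next proof is due to Kubo–Taguchi [KT], and is also used in [O2, §5.1].

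**Proposition 4.2.** *Let $L/K$ be $\pi$-Kummer.*

(a) *$L/K$ is a $p$-adic Lie extension with finite residue field.*

(b) *Let $V$ be a BT representation of $G_K$ on which $G_L$ acts trivially. Then every Frobenius eigenvalue of $V$ has the form $\zeta\,\pi_S^{f_{K/k}}$, with $S\subset\Gamma_k$ and $\zeta$ a root of unity.*

*Proof.* Put $\Delta=\mathrm{Gal}(L/K)$ and $H=\mathrm{Gal}(L/Kk_\pi)$. The group $H$ is a finitely generated $\mathbb Z_p$-module, and $\chi_\pi$ identifies $\Delta/H$ with an open subgroup of $\mathcal O_k^\times$. So $\Delta$ is a $p$-adic Lie group. Choose $\gamma\in\Delta$ such that $a=\chi_\pi(\gamma)$ is a rational integer greater than $1$. Then
$$\gamma h\gamma^{-1}=h^a\qquad(h\in H).\tag{3}$$

(a) By (3), the open subgroup $H^{a-1}$ of $H$ consists of commutators. So the maximal abelian subextension of $L/K$ is finite over $Kk_\pi$. It has finite residue field because $k_\pi/k$ is totally ramified. It contains the maximal unramified subextension of $L/K$, which proves (a).

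(b) Since $D_{\rm cris}$ is exact on crystalline representations, we may assume that $V$ is irreducible, say of dimension $n$. By (3), the map $x\mapsto x^a$ permutes the eigenvalues of each $h\in H$. These eigenvalues therefore satisfy $x^j=1$, where $j=a^{n!}-1$.

So the commutative group $H^j$ acts unipotently and fixes a nonzero vector. It is normal in $\Delta$, hence acts trivially on $V$. As $H^j$ is open in $H$, there is a finite $K'/K$ such that $G_{K'}$ acts on $V$ through the abelian group $\mathrm{Gal}(K'k_\pi/K')$.

For large $E$, the $G_{K'}$-representation $V\otimes E$ is then a successive extension of BT representations $E(\psi)$. Extend each $\psi$ to $\mathrm{Gal}(k_\pi/k)$. Then $\psi(\mathrm{Art}\,\pi)=1$. By Lemma 4.1(b), after enlarging $K'$, each $\psi$ equals some $\psi_{S,1}$ on $G_{K'}$.

The $\mathbb Q_p$-conjugates of $\pi_S$ are the numbers $\pi_{\iota S}$. So by Lemma 4.1(a), each Frobenius eigenvalue $\alpha$ of $V$ satisfies $\alpha^{f_{K'/K}}=\pi_S^{f_{K'/k}}$ for some $S$. $\blacksquare$

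### Proof of Theorem 1

(1) Suppose that (W₁) fails. Let $V$ be of Weil type over a finite extension $K'$ of $K$. The subrepresentation $V^{G_{LK'}}$ is of Weil type. By Proposition 4.2(b) for $LK'/K'$, none of its Frobenius eigenvalues is a Weil $q_{K'}$-integer. Hence it is zero. Proposition 4.2(a) and Corollary 3.1 give the Imai property.

Suppose instead that $\pi_S$ is a Weil $q$-integer. By Lemma 4.1(a), $E(\psi_{S,1})$ is a representation of $G_k$ of Weil type. By Theorem 3, it is a direct summand of $V_p(A)$ for some $A/k$ with good reduction. Since $G_{k_\pi}$ acts trivially on it, $A(k_\pi)[p^\infty]$ is infinite.

(2) We have $\chi_{\rm cyc}(\mathrm{Art}\,x)=q^{v_k(x)}/\mathrm{Nr}(x)$. By formula (1),
$$\chi_{\rm cyc}=\mathrm{unr}\big(q/\mathrm{Nr}(\pi)\big)\quad\text{on }G_{k_\pi}.\tag{4}$$

(i)⇒(ii). Let $L'/L$ be finite. Its residue field is finite, and the unramified character in (4) has infinite order. So $\chi_{\rm cyc}$ is nontrivial on $G_{L'}$, and $L'$ contains only finitely many $p$-power roots of unity. Its roots of unity of order prime to $p$ inject into its residue field.

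Now apply [O2, Corollary 2.4(2)]. It states that (ii) holds for a Galois extension $L/K$ under two hypotheses: every finite extension of $L$ has finitely many roots of unity, and $A(L)_{\rm tor}$ is finite for every $A/K$ with potentially good reduction. We have just checked the first, and the second follows from part (1).

(ii)⇒(iii). This is a known argument (cf. [OT, Proposition 2.4]). Let $G/L'$ be semi-abelian and let $x\in\bigcap_n nG(L')$. Write $L'=LK'$, with $G$ and $x$ defined over a finite extension $K'/K$. Put $j=\#G(L')_{\rm tor}$.

For each $n$, write $x=njy$ with $y\in G(L')$. For $\tau\in\mathrm{Gal}(L'/K')$ the point $\tau y-y$ is torsion, so $jy\in G(K')$. Thus $x\in\bigcap_n nG(K')$. This group is zero because $p$-adic fields are Kummer-faithful [Mo, Remark 1.5.4].

(iii)⇒(i). If (W₁) holds, part (1) gives an $A$ such that $A(L)$ contains $\mathbb Q_p/\mathbb Z_p$. If (μ) holds, then by (4) a finite extension of $L$ contains $\mu_{p^\infty}$. In either case $L$ is not Kummer-faithful. $\blacksquare$

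### Proof of Theorem 2

Since $L$ has finite residue field, the image of $\mathcal O_k^\times$ in $\mathrm{Gal}(L/k)$ is open. Hence $N$ contains an element of nonzero valuation, and $k^\times/N$ is compact. It follows that $k^\times/N\cong\mathrm{Gal}(L/k)$ and that $\mathrm{Art}(N)$ is dense in $\mathrm{Gal}(k^{\rm ab}/L)$.

Suppose that $(S,\alpha)$ exists. Taking $x\in N$ of nonzero valuation shows that $\beta=\alpha/\pi_S$ is a unit. By formula (1), $\psi_{S,\beta}(\mathrm{Art}\,N)$ lies in the finite group of roots of unity of $E$. So $\psi_{S,\beta}$ is trivial on an open subgroup of $G_L$. It is of Weil type by Lemma 4.1(a), so the Imai property fails by Corollary 3.1.

Conversely, suppose that the Imai property fails. Corollary 3.1 gives a finite $K'/k$ and a nonzero representation of $\mathrm{Gal}(LK'/K')$ of Weil type. After tensoring with a large $E$, it contains some $E(\psi)$, again of Weil type. Extend $\psi$ to $\mathrm{Gal}(L/k)$.

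By Lemma 4.1(b), $\psi/\psi_{S,\beta}$ has finite order for some $S$ and $\beta$. Comparing Frobenius eigenvalues on an open subgroup shows that $\alpha=\beta\pi_S$ is a Weil $q$-integer. For $x\in N$ we have $\psi(\mathrm{Art}\,x)=1$, so $\alpha^{v_k(x)}/x_S$ is a root of unity by formula (1). $\blacksquare$

## 5. Proof of Theorem 4

### Part (1)

Replace $A$ by $(A\times A^\vee)^4$ and $g$ by $8g$. By Zarhin's trick, we may then assume that $A$ is principally polarized.

Fix a prime $\ell\ge3$ different from $p$. The field $K$ has finitely many extensions of degree at most $\#\mathrm{GL}_{2g}(\mathbb F_\ell)$. Replace $K$ by their compositum $K'$, and $L$ by $LK'$. Every $A$ under consideration now has rational $\ell$-torsion, and hence good reduction [ST, §2]. By Corollary 3.1 and (A), the prime-to-$p$ torsion is uniformly bounded.

Let $\mathcal M$ be the fine moduli scheme of principally polarized $g$-dimensional abelian schemes with full level $\ell$ structure. It is quasi-projective over $\mathbb Z[1/\ell]$, so $\mathcal M(\mathcal O_K)$ is compact. Each $A$ is the generic fibre $A_x$ of the universal family at some $x\in\mathcal M(\mathcal O_K)$.

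The $p^n$-torsion of the universal family is finite étale over $\mathcal M_K$. By Krasner's lemma [Po, Proposition 3.5.74], the isomorphism class of the $K$-scheme $A_x[p^n]$ is locally constant in $x$. Hence
$$U_n=\{x\in\mathcal M(\mathcal O_K):\ \#A_x(L)[p^n]=\#A_x(L)[p^{n+1}]\}$$
is open. A point $x$ lies in $U_n$ exactly when $p^n$ kills $A_x(L)[p^\infty]$. So the $U_n$ increase with $n$, and by the Imai property they cover $\mathcal M(\mathcal O_K)$. By compactness, one $U_n$ is the whole space. Then $\#A(L)[p^\infty]\le p^{2gn}$ for all $A$. $\blacksquare$

### Part (2)

We construct a single $p$-divisible group that controls the $L$-rational $p$-power torsion of every $A$. The use of a maximal flat quotient follows Ramakrishna [Ram].

**Step 1. The universal flat module.** Consider pairs $(M,x)$, where $M$ is a flat module and $x\in M^{G_L}$ generates $M$ as a $G_K$-module. Between two pairs there is at most one equivariant homomorphism preserving the marked points, and it is surjective. Any two pairs are dominated by a third, namely the submodule of $M\times M'$ generated by $(x,x')$. Let $(R,\xi)$ be the inverse limit over the isomorphism classes of pairs.

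Take $u$ as in (F2). Since $L/K$ is APF, $G_K/G_K^uG_L$ has a finite set of representatives $\gamma_1,\dots,\gamma_d$. For every pair, the elements $\gamma_ix$ span $M/pM$, so they generate $M$ as a group. By compactness, the $\gamma_i\xi$ generate $R$ as a $\mathbb Z_p$-module.

In particular, $p^nR$ is open in $R$. So $R/p^nR$ is a quotient of some $M$, and is flat. Put $T=R/R_{\rm tor}$. By (F1), $T=T_p(\mathcal H)$ for a $p$-divisible group $\mathcal H/\mathcal O_K$.

Let $Q$ be the characteristic polynomial of the Frobenius of $V_p(\mathcal H)$, with $Q=1$ if $T=0$. Choose $b$ with $p^bR_{\rm tor}=0$. These data depend only on $L/K$. If $L/K$ is Galois, then $G_L$ acts trivially on every $M$, and hence on $V_p(\mathcal H)$.

**Step 2. Passage to the special fibre.** Let $\mathcal A/\mathcal O_K$ be the abelian scheme extending $A$, and let $g=\dim A$. Every point of $A(L)[p^n]$ generates a flat module. So evaluation at $\xi$ is an isomorphism
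$$\mathrm{Hom}_{G_K}(R,A[p^n])\cong A(L)[p^n].$$
With $s$ as in (F3), we obtain homomorphisms
$$A(L)[p^n]\xrightarrow{p^b}\mathrm{Hom}_{G_K}(T/p^nT,A[p^n])\xrightarrow{p^s}\mathrm{Hom}_{\mathcal O_K}(\mathcal H[p^n],\mathcal A[p^n])\longrightarrow\mathrm{Hom}(\bar{\mathcal H}[p^n],\bar{\mathcal A}[p^n]).\tag{5}$$
The kernels of the first two maps are killed by $p^b$ and $p^s$ respectively. We claim that the kernel of the third is killed by $p^e$, where $e$ is the absolute ramification index of $K$.

Let $\theta$ be in that kernel and let $y\in\mathcal H[p^n](\mathcal O_{\overline K})$. Then $\theta(y)$ vanishes modulo $\mathfrak m_K\mathcal O_{\overline K}$. So it is a $p$-power torsion point of the formal group of $\mathcal A$ whose coordinates have valuation at least $1/e$.

For a point $z$ of the formal group, let $v(z)$ be the least valuation of a coordinate. We have $[p](z)=pz+(\text{terms of degree}\ge2)$. This has two consequences:

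- If $v(z)\ge1/e$, then $v([p]z)\ge\min(v(z)+1,\,2v(z))\ge v(z)+1/e$.
- If $1<v(z)<\infty$, then $v([p]z)=v(z)+1$, so $z$ is not $p$-power torsion.

The first gives $v([p^e]\theta(y))>1$, and the second then gives $[p^e]\theta(y)=0$. This proves the claim.

The kernel of the composite (5) is therefore contained in $A[p^{b+s+e}]$, and has order at most $p^{2g(b+s+e)}$.

**Step 3. Counting on the special fibre.** Let $W$ be the ring of Witt vectors of the residue field of $K$, and write $q_K=p^f$. On the free $W$-module
$$\Omega=\mathrm{Hom}_W\big(D(\bar{\mathcal A}[p^\infty]),D(\bar{\mathcal H})\big),$$
consider the $W$-linear operator $\delta(\theta)=\theta\varphi^f-\varphi^f\theta$. Its eigenvalues are the differences between the roots of $P_A$ and the roots of $Q$. So $\det\delta=\pm\mathrm{Res}(P_A,Q)$.

By Dieudonné theory, the last group in (5) embeds in the kernel of $\delta$ on the finite group $\Omega/p^n\Omega$. This kernel has the same order as the cokernel, which is at most
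$$\#(\Omega/\delta\Omega)=q_K^{\,v(\mathrm{Res}(P_A,Q))}.$$
Both bounds are independent of $n$, so
$$\#A(L)[p^\infty]\le p^{2g(b+s+e)}\,q_K^{\,v(\mathrm{Res}(P_A,Q))}.$$
By (A), part (2) holds with $c=p^{2(b+s+e)}(1+\sqrt{\#\mathbb F_L})^2$. $\blacksquare$

### Part (3)

By Proposition 4.2(a) and Sen's theorem, $L/K$ is APF. Apply Proposition 4.2(b) to $V_p(\mathcal H)$. Every root $\beta$ of $Q$ has the form $\zeta\pi_S^{f_{K/k}}$. So $\beta$ is algebraic over $\mathbb Q$, and it is not a Weil $q_K$-integer because (W₁) fails. Hence $P_A(\beta)\ne0$ for every $A/K$ with good reduction.

Fix a root $\beta$, of degree $n$ over $\mathbb Q$. Choose an integer $j\ge1$ such that $j\beta$ is an algebraic integer, and let $r$ bound the absolute values of the complex conjugates of $\beta$. If $\dim A=g$, then $y=j^{2g}P_A(\beta)$ is a nonzero algebraic integer. Its conjugates have absolute value at most $(j(r+\sqrt{q_K}))^{2g}$. Since $y$ divides its norm,
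$$p^{v(P_A(\beta))}\le p^{v(y)}\le\big|\mathrm N_{\mathbb Q(\beta)/\mathbb Q}(y)\big|\le\big(j(r+\sqrt{q_K})\big)^{2gn}.$$
Multiplying over the roots of $Q$ gives $q_K^{\,v(\mathrm{Res}(P_A,Q))}\le C_1^g$, with $C_1$ depending only on $L/K$. Part (2) now gives the result with $C=cC_1$. $\blacksquare$
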